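\documentclass[12pt]{amsproc}

\usepackage{amsmath, amsthm, amssymb}

\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Ccal{{\mathcal C}}
\def\Fcal{{\mathcal F}}
\def\Ncal{{\mathcal N}}
\def\Ocal{{\mathcal O}}
\def\disc{\mathrm{disc}}
\def\Gal{\mathrm{Gal}}
\def\gr{\mathrm{gr}}
\def\PGL{\mathrm{PGL}}
\def\Res{\mathrm{Res}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Good Reduction and the Critical Field]{Good Reduction and the Critical Field of a Rational Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petsche proved an analogue of Shafarevich's finiteness theorem for certain families of critically separable rational maps of degree $d$ over a number field. He assumes that, outside a finite set $S$ of places, the maps have good reduction and their critical points remain distinct. We prove, for every $d\geq2$, that the critical points may be allowed to collide arbitrarily: it is enough to assume ordinary good reduction, and that the field generated by the critical points is unramified, outside $S$. For $d\geq10^4$ we prove finiteness under the same assumptions for all critically separable maps, up to pre- and post-composition with automorphisms. The latter statement is false for $d=4$.
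\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $K$ be a number field, and let $S$ be a finite set of places of $K$ which includes the Archimedean ones. By a theorem of Shafarevich, the elliptic curves over $K$ with good reduction outside $S$ lie in finitely many isomorphism classes. A rational map $\phi:\PP^1_K\to\PP^1_K$ of degree $d\geq2$ is said to have {\em good reduction} at $v$ if some $\PGL_2(K)$-conjugate of $\phi$ reduces modulo $v$ to a map of degree $d$. Monic polynomials show that this condition alone gives no finiteness theorem. The dynamical Shafarevich theorems of \cite{ST}, \cite{Petsche}, \cite{SW} and \cite{Silverman} therefore also require that the critical points, or some other marked points, remain distinct under reduction. In this paper we remove that requirement from the theorem of Petsche \cite{Petsche}.

We first recall his families. A map of degree $d$ is {\em critically separable} if it has $2d-2$ distinct critical points over an algebraic closure.

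\begin{dfn}
For $d\geq2$ and $\lambda\in K^\times$, let $\Fcal_{d,\lambda}(K)$ be the set of critically separable maps of degree $d$ over $K$ of the form
\[
\phi(x)=\frac{x^d+a_{d-1}x^{d-1}+\dots+a_0}{\lambda x^{d-1}+b_{d-2}x^{d-2}+\dots+b_0}
\]
with $(d-1)\lambda a_{d-1}=(d-\lambda)b_{d-2}$. This set is stable under conjugation by the maps $x\mapsto\alpha x+\beta$ with $\alpha\in K^\times$ and $\beta\in K$. Two members which are conjugate in this way are {\em $K$-isomorphic}.
\end{dfn}

The family $\Fcal_{4,4}(K)$ contains the Latt\`es maps given by duplication on elliptic curves. Petsche says that $\phi$ has {\em critically separable good reduction} at $v$ if it is $K$-isomorphic to a $v$-integral map whose reduction has degree $d$ and is critically separable. His main result (\cite{Petsche}, Theorem 1) is that only finitely many classes in $\Fcal_{d,\lambda}(K)$ have this property at all $v\notin S$.

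\begin{dfn}
The {\em critical field} of $\phi$ is the extension of $K$ generated by the critical points of $\phi$.
\end{dfn}

If $\phi$ has critically separable good reduction at $v$, then it has good reduction at $v$. Its critical field is also unramified at $v$, being the splitting field of a binary form with separable reduction. The converse is false. For a prime $p\geq5$, consider $(x^3+p^2x)/(x^2+1)\in\Fcal_{3,1}(\QQ)$. This map has good reduction at $p$, and its critical points are the roots of $x^4+(3-p^2)x^2+p^2$. They generate a field unramified at $p$, but two of them collide modulo $p$, and no change of coordinate separates all four. Our main result says that the two weaker conditions suffice.

\begin{thm}\label{Main}
Let $d\geq2$ and $\lambda\in K^\times$. The maps in $\Fcal_{d,\lambda}(K)$ which have good reduction outside $S$, and whose critical field is unramified outside $S$, lie in finitely many $K$-isomorphism classes.
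\end{thm}

In particular, for the maps in $\Fcal_{d,\lambda}(K)$ whose critical points lie in $K$, or in any fixed number field, Shafarevich's theorem holds with the ordinary notion of good reduction. Neither hypothesis can be omitted, as we show at the end of $\S$\ref{Finiteness}.

When the degree is large we can also remove the restriction to a family. Both hypotheses are preserved when a good model is post-composed with an element of $\PGL_2(\Ocal_S)$, so conjugacy is then too fine a relation. Following Szpiro-Tucker \cite{ST}, we call $\phi$ and $\psi$ {\em equivalent} if $\psi=\sigma\circ\phi\circ\tau$ for some $\sigma,\tau\in\PGL_2(K)$.

\begin{thm}\label{Large}
Let $d\geq10^4$. The critically separable maps of degree $d$ over $K$ which have good reduction outside $S$, and whose critical field is unramified outside $S$, lie in finitely many equivalence classes.
\end{thm}

Some condition on $d$ is needed here, since the statement fails for $d=4$ (Example~\ref{Quartic}). We have not optimized the bound, and we do not know what happens for $5\leq d<10^4$.

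Under our hypotheses the differences of the critical points need not be $S$-units, so the unit equation used in \cite{Petsche} is not available. We use the Subspace Theorem instead, and our results are consequently ineffective. An infinite sequence of maps as in Theorem~\ref{Main} has a limit, in which the critical points gather into clusters at the places above $S$. Since the resultant is an $S$-unit, the total amount of clustering must be large. The Subspace Theorem, combined with a discrete Brascamp-Lieb inequality, shows that it must be small, and for $d\geq8$ this is a contradiction. For $3\leq d\leq7$ a few cluster patterns survive. We exclude them by showing that equality is attained in the Subspace Theorem on certain spaces of functions. Via the tensor product theorem of Faltings-W\"ustholz \cite{FW}, this forces each pattern to have a ``mirror image'', and the surviving patterns have none.

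Our results compare with earlier work as follows. Szpiro-Tucker \cite{ST} prove finiteness up to equivalence when the critical points remain distinct and the critical values remain distinct. Szpiro-West \cite{SW} prove finiteness up to conjugacy when the union of these two sets reduces injectively. Silverman \cite{Silverman} extends this to sets $Y\cup\phi(Y)$ with $\sum_{P\in Y}e_\phi(P)\geq2d+1$. These theorems, unlike ours, allow multiple critical points, but each forbids collisions of its marked points outside $S$. Closer in form to our results is a theorem of Evertse-Gy\H{o}ry \cite{EG} on pairs of binary forms $F,G$ with $S$-unit resultant, for which $FG$ is squarefree and splits in a fixed field. There the splitting hypothesis factors the resultant into units, which a splitting of the Wronskian does not do. From \cite{Petsche} we borrow the use of centered global models and of the finiteness of the Wronski map. Other borrowed tools are credited where they appear.

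The paper is arranged as follows. In $\S$\ref{Clusters} we study clusters of critical points over a valued field. In $\S$\ref{Finiteness} we prove the Diophantine lemmas and then Theorem~\ref{Main}. In $\S$\ref{LargeSect} we prove Theorem~\ref{Large}.

\section{Clusters of Critical Points}\label{Clusters}

Throughout the paper we put
\[
n=2d-2,\qquad N=d(d-1)=n(n+2)/4.
\]
In this section $\Omega$ is any field of characteristic zero. Consider monic polynomials $A,B\in\Omega[x]$ of degrees $d$ and $d-1$, where $A$ has no $x^{d-1}$ term. Their Wronskian $W=BA'-AB'$ is monic of degree $n$. We call $(A,B)$ a {\em split pair} if $A$ and $B$ are coprime and $W=\prod_{i=1}^n(x-c_i)$ with distinct $c_i\in\Omega$. The $c_i$ are then the critical points of $A/B$, and we write $c=(c_1,\dots,c_n)$.

The following fact is classical; see \cite{Goldberg}.

\begin{lem}\label{Wronski}
The map $(A,B)\mapsto W$ is a finite morphism between affine $n$-spaces over $\QQ$.
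\end{lem}

\begin{proof}
The map is homogeneous for positive weights, so it is enough to show that $W=x^n$ implies $(A,B)=(x^d,x^{d-1})$. The span of $A$ and $B$ has a basis vanishing to distinct orders at $0$. If $W=x^n$, these orders have sum $n+1$, so they are $d$ and $d-1$.
\end{proof}

Fix a split pair, and choose $\kappa\in\QQ$ such that $A_0=A+\kappa B$ has simple roots $r_1,\dots,r_d$. At $r_a$ we have $W=BA_0'\neq0$ and $W'=BA_0''$. Hence
\begin{equation}\label{Stieltjes}
\sum_i\frac1{r_a-c_i}=\sum_{b\neq a}\frac2{r_a-r_b},
\qquad
\Res(A,B)=\frac{\prod_{a,i}(r_a-c_i)}{\prod_{a\neq b}(r_a-r_b)}.
\end{equation}

By a {\em valuation} on $\Omega$ we mean a real-valued valuation $\nu$ which is trivial on $\QQ$. Given $\nu$, we extend it to a complete algebraically closed field with value group $\RR$, and we take discs and vectors in that field. We write $|x|=e^{-\nu(x)}$, and $x\equiv x'$ if $|x-x'|<1$. If a closed disc $D$ contains $k$ of the $c_i$ and $m$ of the $r_a$, its {\em weight} is
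\[
w(D)=mk-m(m-1).
\]
For $t\in\RR$, the {\em $t$-clusters} are the classes of indices under the equivalence relation $\nu(c_i-c_j)\geq t$. A $t$-cluster $C$ has a size $k_C$ and a weight $w_C$, which is the weight of the closed disc of radius $e^{-t}$ containing its points.

\begin{lem}\label{Weights}
{\rm(a)} If $D$ contains $k$ of the $c_i$, then $w(D)=ab$ for integers $d\geq a>b\geq0$ with $a+b=k+1$. Thus $w(D)=0$ if $k\leq1$, $w(D)=N$ if $k=n$, and in all cases
\[
w(D)\leq w_{\max}(k):=\tfrac12\tbinom k2+\tfrac32\lfloor k/2\rfloor\leq k(k+2)/4.
\]

{\rm(b)} If $t_0=\min_{i\neq j}\nu(c_i-c_j)$, then
\[
\nu(\Res(A,B))=Nt_0+\int_{t_0}^\infty\sum_{t\text{-clusters }C}w_C\,dt.
\]
\end{lem}

\begin{proof}
(a) After an affine substitution, $D$ is the unit disc. Let $P$ be a primitive integral multiple of $A_0$; its reduction has degree $m$. Let $Q$ be a primitive integral element of the span of $A$ and $B$ with no $x^m$ term; its reduction has some degree $m'\neq m$. The residue characteristic is zero, so the Wronskian of the two reductions has degree $m+m'-1$. It is the reduction of a constant multiple of $W$. Hence $k=m+m'-1$ and $w(D)=mm'$.

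(b) By $(\ref{Stieltjes})$, $\nu(\Res(A,B))$ is a signed sum of terms $\nu(r_a-c_i)$ and $\nu(r_a-r_b)$. The signed number of terms which are at least $t$ is the sum of the weights of all discs of radius $e^{-t}$. By (a) this is $\sum_Cw_C$, and it equals $N$ for $t\leq t_0$.
\end{proof}

\begin{dfn}
A {\em type} $\tau$ is a list of pairs $(k,w)$, called {\em blocks}, such that the $k$ are positive integers with sum $n$ and each $w$ has the form described in Lemma~\ref{Weights}~(a). We write $\tau(\nu,t)$ for the type formed by the pairs $(k_C,w_C)$ of the $t$-clusters. For a type $\tau$, put
\[
p_1=\sum w,\qquad p_2=\sum kw,\qquad p_3=\sum(k^2-k+w)w.
\]
With $M=N+n(n-1)$, put also
\begin{align*}
p_1^*&=N-p_1,\\
p_2^*&=nN-2np_1+p_2,\\
p_3^*&=MN-3Mp_1+3p_1^2+3(n-1)p_2-p_3.
\end{align*}
A type $\tau'$ is a {\em mirror} of $\tau$ if $p_j(\tau')=p_j^*(\tau)$ for $j=1,2,3$.
\end{dfn}

We will show that these six numbers can be read off from three forms which do not depend on $\nu$. For a vector $y=(y_1,\dots,y_n)$, put
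\[
s_{ij}=\frac{y_i-y_j}{c_i-c_j}\quad(i\neq j),\qquad s_{ii}=0,\qquad\|y\|=\max_{i,j}|s_{ij}|.
\]
For $i\geq2$, let $\pi(i)$ be the least index $j<i$ minimizing $|c_i-c_j|$, and let
\[
e_i(y)=y_i-y_{\pi(i)},\qquad\eta_i(y)=e_i(y)/e_i(c).
\]
The $e_i$ are a basis of the translation-invariant linear forms. If $i$ is not the least index in a cluster, then $\pi(i)$ lies in the same cluster. So every cluster is connected by edges $\{i,\pi(i)\}$ inside it, and therefore $\|y\|=\max_i|\eta_i(y)|$.

Given a $t$-cluster $C$ with least index $i_C$, let $\delta^C$ be the vector with entries $c_i-c_{i_C}$ for $i\in C$ and $0$ otherwise. Let $\delta=\sum_C\delta^C$. If $i$ and $\pi(i)$ lie in different clusters, then each is the least index in its cluster. Hence
\begin{equation}\label{Deep}
e_i(\delta)=\begin{cases}e_i(c)&\text{if }\nu(e_i(c))\geq t,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{Forms}
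Let $R\subseteq\Omega$ be a $\QQ$-algebra containing the $c_i$, the coefficients of $A$ and $B$, and $\Res(A,B)^{-1}$. There are translation-invariant forms $\Theta_j\in R[y_1,\dots,y_n]$, of degrees $j=1,2,3$, such that for every valuation $\nu$ and every $t\in\RR$:
\begin{enumerate}
\item[(a)] $|\Theta_j(y)|\leq1$ whenever $\|y\|\leq1$;
\item[(b)] $\Theta_j(\delta)\equiv p_j(\tau(\nu,t))$;
\item[(c)] $\Theta_j(c-\delta)\equiv p_j^*(\tau(\nu,t))$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Construction.} Choose $P,Q\in R[x]$ with $PA+QB=1$, and let $u_i$ be the value of $PA'+QB'$ at $c_i$. Since $W(c_i)=0$, every $F$ in the span of $A$ and $B$ satisfies $F'(c_i)=u_iF(c_i)$. For $i\neq j$ put
\[
g_{ij}=\frac{u_i-u_j}{c_i-c_j},\qquad\psi_{ij}=u_iu_j+g_{ij}.
\]
These are the values at $(c_i,c_j)$ of two polynomials over $R$.

Each $F$ as above satisfies $WF''-W'F'+VF=0$, where $V=B'A''-A'B''$ has degree at most $n-2$. Evaluating at $c_j$ gives $V/W=\sum_ju_j/(x-c_j)$, and so $F''=\sum_j(F'-u_jF)/(x-c_j)$. Letting $x\to\infty$ in the first of these identities, and $x=c_i$ in the second, we find
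\begin{equation}\label{Bethe}
\sum_ju_j=0,\qquad u_i^2=\sum_{j\neq i}g_{ij}.
\end{equation}
(The second relation is the quadratic Bethe equation of the Gaudin model, and the $\psi_{ij}$ are suggested by the determinant formulas for that model; see \cite{FS}.)

Define
\[
\Theta_1(y)=\sum_iu_iy_i,\qquad\Theta_2(y)=\sum_{i<j}g_{ij}(y_i-y_j)^2.
\]
For an $n\times n$ matrix $Z$, let $\Phi(Z)=\sum_{i\neq j}\psi_{ij}Z_{ij}$. By $(\ref{Bethe})$ we have $\sum_{j\neq i}\psi_{ij}=0$ and $\Phi(y\otimes y)=\Theta_1(y)^2-\Theta_2(y)$. Given $y$, put
\[
G_{ij}=s_{ij}(y_i-y_j),\qquad Y_i=\sum_jG_{ij},\qquad Z_{ij}=s_{ij}(y_i-y_j)^2.
\]
Then $\Theta_2(y)=\Theta_1(Y)$. Grouping the terms $G_{ij}$ and $G_{ji}=-G_{ij}$ shows that
\[
\Xi(y):=\Phi(y\otimes Y)+\tfrac12\Phi(Z)=\sum_{i<j}\sum_{l\neq i,j}\frac{\psi_{li}-\psi_{lj}}{c_i-c_j}(y_i-y_j)^2y_l.
\]
The first expression is translation-invariant, and the second has coefficients in $R$. We define $\Theta_3=\Theta_1\Theta_2-\Xi$.

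\smallskip
{\em Parts (a) and (b) for $j=1$.} We have $u_i=\sum_a(c_i-r_a)^{-1}$. By $(\ref{Stieltjes})$, for arbitrary $z_1,\dots,z_d$,
\begin{equation}\label{Slopes}
\Theta_1(y)=\sum_{i,a}\frac{y_i-z_a}{c_i-r_a}-2\sum_{a<b}\frac{z_a-z_b}{r_a-r_b}.
\end{equation}
Take $z_a=y_i$, where $i$ is the least index minimizing $|r_a-c_i|$. By the ultrametric inequality, each quotient in $(\ref{Slopes})$ has absolute value at most $\|y\|$. Thus $|\Theta_1(y)|\leq\|y\|$.

For $y=\delta^C$, let $D$ be the disc of radius $e^{-t}$ belonging to $C$. Take $z_a=r_a-c_{i_C}$ if $r_a\in D$, and $z_a=0$ otherwise. A quotient in $(\ref{Slopes})$ is then $1$ if both of its points lie in $D$, and is $\equiv0$ otherwise. Thus $\Theta_1(\delta^C)\equiv w_C$. Taking $y=c$ and $z_a=r_a$, we also get $\Theta_1(c)=N$.

\smallskip
{\em Parts (a) and (b) for $j=2$.} For $p\neq q$ and any $l$ we have the identity
\begin{equation}\label{GSlope}
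\frac{G_{pl}-G_{ql}}{c_p-c_q}=s_{pq}s_{pl}+s_{pq}s_{ql}-s_{pl}s_{ql}.
\end{equation}
So $\|Y\|\leq\|y\|^2$, which gives (a). Suppose that $y=\sum_C\beta_C\delta^C$ with $\beta_C\in\QQ$. Then $(\ref{GSlope})$ equals $\beta_C^2$ if $p,q,l$ lie in one cluster $C$, and is $\equiv0$ otherwise. Hence
\begin{equation}\label{YApprox}
\Big\|Y-\sum_Ck_C\beta_C^2\delta^C\Big\|<1,\qquad\Theta_2(y)\equiv\sum_Ck_Cw_C\beta_C^2.
\end{equation}
This gives (b). By polarization it also gives
\begin{equation}\label{PhiValues}
\Phi(\delta^C\otimes\delta^{C'})\equiv\begin{cases}w_C^2-k_Cw_C&\text{if }C=C',\\w_Cw_{C'}&\text{if }C\neq C'.\end{cases}
\end{equation}

\smallskip
{\em Parts (a) and (b) for $j=3$.} For a matrix $X$, put $\|X\|=\max_{i,j}|(\eta_i\otimes\eta_j)X|$. By the previous steps, $\Phi$ is a combination of the $\eta_i\otimes\eta_j$ with integral coefficients, so $|\Phi(X)|\leq\|X\|$. To prove (a), it therefore suffices to show that $\|y\|\leq1$ implies
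\begin{equation}\label{Mixed}
|Z_{pq}-Z_{p'q}-Z_{pq'}+Z_{p'q'}|\leq rr',
\end{equation}
where $r=|c_p-c_{p'}|$ and $r'=|c_q-c_{q'}|$. Since $Z$ is symmetric, we may assume $r\leq r'$. Let $\varrho$ be the diameter of the four points. From $Z_{pq}=(y_p-y_q)G_{pq}$ and $(\ref{GSlope})$ we get $|Z_{pq}-Z_{p'q}|\leq r\varrho$, and likewise for $q'$. This proves $(\ref{Mixed})$ if $\varrho=r'$. Otherwise $|c_p-c_q|=\varrho>r'$, and we expand
\[
\frac{(y_p-y_q+\xi-\xi')^3}{c_p-c_q+\zeta-\zeta'}
\]
as a power series on $|\xi|,|\zeta|\leq r$ and $|\xi'|,|\zeta'|\leq r'$. Its coefficients in degree $m$ have absolute value at most $\varrho^{2-m}$. Only monomials containing both a primed and an unprimed variable contribute to the left side of $(\ref{Mixed})$, and each contributes at most $rr'$. This proves (a).

Now let $y=\delta$. Put $r=e^{-t}$, and choose $r'>r$ such that points in different clusters are at distance at least $r'$. Let $f_{C,i}$ be the vector with entries $\delta_p^i$ for $p\in C$ and $0$ otherwise. Then $\|f_{C,0}\|\leq1/r'$, and $\|f_{C,i}\|\leq r^{i-1}$ for $i\geq1$. The $C\times C$ block of $Z$ is
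\[
f_{C,2}\otimes f_{C,0}-2\,\delta^C\otimes\delta^C+f_{C,0}\otimes f_{C,2}.
\]
For $C\neq C'$, the $C\times C'$ block has entries $(\delta_p-\delta_q)^3/(c_{i_C}-c_{i_{C'}}+\delta_p-\delta_q)$. It is a convergent sum of terms $\gamma f_{C,i}\otimes f_{C',j}$ with $i+j\geq3$ and $|\gamma|\leq(r')^{2-i-j}$. It follows that
\[
\Big\|Z+2\sum_C\delta^C\otimes\delta^C\Big\|\leq r/r'<1.
\]
Together with $(\ref{YApprox})$ and $(\ref{PhiValues})$, this yields
\[
\Xi(\delta)\equiv p_1p_2-\sum_Ck_C^2w_C-\sum_C(w_C^2-k_Cw_C)=p_1p_2-p_3,
\]
which is (b).

\smallskip
{\em Part (c).} Let $\partial=\sum_ic_i\,\partial/\partial y_i$. Then $\partial Y$ is $2ny$ plus a constant vector, and $\partial Z_{ij}=3(y_i-y_j)^2$. Hence $\partial\Theta_1=N$ and $\partial\Theta_2=2n\Theta_1$, and so $\Phi(c\otimes y)=(N-n)\Theta_1(y)$. Therefore
\begin{align*}
\partial\,\Xi&=(N-n)\Theta_2+(2n-3)(\Theta_1^2-\Theta_2),\\
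\partial\Theta_3&=3\Theta_1^2+3(n-1)\Theta_2,\qquad\partial^2\Theta_3=6M\Theta_1.
\end{align*}
Now (c) follows from (b) and Taylor's formula at the point $-\delta$.
\end{proof}

The last result of this section is purely combinatorial. Put
\[
\theta=\frac N{n\log_2n}.
\]

\begin{lem}\label{Types}
Let $d\geq3$, and let $\tau$ be a type with at least two blocks, not all of size $1$. If $d\leq7$, assume that $\tau$ has a mirror. Then
\[
p_1(\tau)<\theta\sum_{(k,w)\in\tau}k\log_2k.
\]
\end{lem}

\begin{proof}
The sequence $f(k)=(k+2)/(4\log_2k)$ is strictly increasing for $k\geq4$, and $\theta=f(n)\geq3/4$. So every block with $4\leq k<n$ satisfies $w<\theta k\log_2k$. The same holds for blocks of size $3$, where $w\leq3$, and for the block $(2,0)$. If $d\geq8$, then $\theta\geq f(14)>1$, so it holds for the block $(2,2)$ as well, and the lemma follows.

Suppose that $3\leq d\leq7$ and that the inequality fails. Then $\tau$ contains some number $b\geq1$ of blocks $(2,2)$. Any other block $(k,w)$ with $k\geq2$ has $k\leq n-2b$, and must satisfy
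\[
w\geq\theta k\log_2k-2(1-\theta)b\geq\theta k\log_2k-2(1-\theta)\lfloor(n-k)/2\rfloor.
\]
The table gives the right side, rounded down, and the largest possible $w$.
\[
\begin{array}{c|ccccccccc}
k&2&3&4&5&6&7&8&9&10\\\hline
d=3&1\\
d=4&0.6&3.2&5.7\\
d=5&0.6&3.2&6&9.3&12.5\\
d=6&1.0&3.7&6.6&10.0&13.6&17.5&21.4\\
d=7&1.7&4.4&7.6&11.1&15&19.0&23.3&27.8&32.3\\\hline
w\leq&0&3&6&8&12&15&20&24&30
\end{array}
\]
Omitting blocks of size $1$ from the notation, we are left with $(4,6)(2,2)$ for $d=4$, with $(4,6)(2,2)^2$ for $d=5$, and with the types $(2,2)^b$. We show that none of these has a mirror $\tau'$. Note that the quantity
\[
z=np_1-p_2=\sum(n-k)w
\]
takes the same value on $\tau$ and on $\tau'$.

In the first case $p_1(\tau')=4$ and $z=20$, which contradicts $z\leq(n-2)p_1(\tau')$. In the second case $(p_1,p_2,p_3)(\tau')=(10,32,88)$. But a nonzero weight satisfies $w\geq k$, so the Cauchy-Schwarz inequality gives $p_1p_3\geq p_2^2$ for every type. This is again a contradiction.

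Finally let $\tau=(2,2)^b$, so that $p_1(\tau')=N-2b$ and $z=2b(n-2)$. Since $p_1(\tau')<N$, the type $\tau'$ has at least two blocks. Divide them in any way into two nonempty groups, of total sizes $k$ and $n-k$. The function $w_{\max}$ is strictly superadditive, so $p_1(\tau')\leq w_{\max}(k)+w_{\max}(n-k)$, with equality only if each group is a single block of maximal weight. This inequality reads
\begin{equation}\label{Grouping}
k(n-k)+3\varepsilon_k\leq4b\leq2n,
\end{equation}
where $\varepsilon_k=1$ for odd $k$ and $\varepsilon_k=0$ for even $k$.

If $\tau'$ has a block of size $n-1$, then $z=p_1(\tau')$, and $(\ref{Grouping})$ gives $2b\geq d$. So $N=2b(n-1)\geq d(2d-3)$, which is false.

If $\tau'$ has a block of size $n-2$, let $w'\in\{0,2\}$ be the total weight of the other blocks. The value of $z$ gives $2b=d+(1-4/n)w'$. If $w'=0$, then $N-d\leq w_{\max}(n-2)=N-n$, which is false. If $w'=2$, then $b$ is an integer only for $d=5$, in which case $b=3$ and $\tau'=(6,12)(2,2)$.

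Otherwise all blocks have size at most $n-3$, and $n\geq6$. If some division has $3\leq k\leq n-3$, then $(\ref{Grouping})$ forces $n=2k=2b\in\{6,8\}$, with equality throughout. So $\tau'$ is $(3,3)^2$ or $(4,6)^2$. If there is no such division, then $n=6$ and all blocks have size $2$, so that $b=3$ and $\tau'=(2,2)^3$.

Each of these four candidates has the wrong value of $p_3$:
\[
\begin{array}{cc|c|cc}
d&b&\tau'&p_3(\tau')&p_3^*(\tau)\\\hline
4&3&(3,3)^2&54&12\\
4&3&(2,2)^3&24&12\\
5&3&(6,12)(2,2)&512&488\\
5&4&(4,6)^2&216&192
\end{array}
\]
This completes the proof.
\end{proof}

\section{The Finiteness Theorem}\label{Finiteness}

Let $L$ be a number field, and let $T$ be a finite set of places of $L$ containing the Archimedean ones. We normalize the absolute values $|\cdot|_v$ and the logarithmic height $h$ as in \cite{BG}. Following an idea of Robinson-Roquette \cite{RR}, we replace a sequence of points over $L$ by a single point over a larger field.

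Fix positive real numbers $h_\ell\to\infty$ and a nonprincipal ultrafilter on the indices $\ell$. Limits, and the words ``almost all'', refer to this ultrafilter. Let $\Omega$ be the field of sequences $(x_\ell)$ in $L$ with $h(x_\ell)=O(h_\ell)$, two sequences being identified if they agree for almost all $\ell$. The constant field $L$ is algebraically closed in $\Omega$. For each $v\in T$, Archimedean or not,
\[
\nu_v(x)=-\lim_\ell\frac{\log|x_\ell|_v}{h_\ell}
\]
is a valuation on $\Omega$ which is trivial on $L$. Let $R\subseteq\Omega$ be the $L$-algebra spanned by the sequences of $T$-integers.

A valuation $\nu$ which is trivial on $L$ filters each $L$-subspace $U\subseteq\Omega$ by the subspaces $\{\nu\geq t\}$. We write $\gr_\nu U=\bigoplus_t\gr^t_\nu U$ for the associated graded space. More generally, we consider finite-dimensional $L$-vector spaces $U$ with one real filtration $\nu_v$ for each $v\in T$, and we put
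\[
\deg_vU=\sum_tt\dim\gr_{\nu_v}^tU,\qquad\deg U=\sum_{v\in T}\deg_vU.
\]
Subspaces, quotients, duals and tensor products over $L$ carry the usual induced filtrations. The next lemma is the Subspace Theorem in the language of \cite{FW}.

\begin{lem}\label{Subspace}
Every finite-dimensional $L$-subspace $U\subseteq R$ satisfies $\deg U\leq0$.
\end{lem}

\begin{proof}
Choose a basis $x=(x_1,\dots,x_r)$ of $U$ consisting of sequences of $T$-integers. For each $v\in T$ there are independent linear forms $\Lambda_{v,1},\dots,\Lambda_{v,r}$ over $L$ with $\sum_i\nu_v(\Lambda_{v,i}(x))=\deg_vU$. If $\deg U>0$, then for some $\epsilon>0$ and almost all $\ell$ the vector $x_\ell\in\Ocal_T^r$ satisfies
\[
\prod_{v\in T}\prod_{i=1}^r|\Lambda_{v,i}(x_\ell)|_v<e^{-\epsilon h(x_\ell)}.
\]
By the Subspace Theorem of Schmidt and Schlickewei (\cite{BG} $\S$7.2), or by the product formula if $r=1$, the solutions of this inequality lie in finitely many proper subspaces of $L^r$. One of these contains almost all $x_\ell$, contrary to the independence of $x_1,\dots,x_r$.
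\end{proof}

We next examine the case of equality. Let $\nu$ be a valuation on $\Omega$ which is trivial on $L$, and let $j\geq1$. We call a tensor $\Theta\in R^{\otimes(j+1)}$ {\em $\nu$-integral} if it is a sum of terms $x_0\otimes\dots\otimes x_j$ with $\sum_i\nu(x_i)\geq0$. For $J\subseteq\RR$, we then let $\Theta(\nu,J)$ be the residue class of the sum of the products $x_0\cdots x_j$, taken over those terms with $\nu(x_1),\dots,\nu(x_j)\in J$. This depends only on the class of $\Theta$ in the degree zero part of $\gr_\nu(R^{\otimes(j+1)})=(\gr_\nu R)^{\otimes(j+1)}$, so it is well defined.

\begin{lem}\label{Opposite}
For each $v\in T$ there is a valuation $\nu'$ on $\Omega$, trivial on $L$, with the following property. Let $\Theta\in R^{\otimes(j+1)}$ be $\nu$-integral for every valuation $\nu$ trivial on $L$, and let $J\subseteq\RR$. If $\Theta(\nu',-J)$ is a rational number $q$, then $\Theta(\nu_v,J)=q$.
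\end{lem}

\begin{proof}
We use the following theorem of Faltings-W\"ustholz (\cite{FW} $\S$4; see also \cite{Andre}, Theorem 0.7): if all subspaces of $U_1$ and of $U_2$ have degree at most $0$, then so do all subspaces of $U_1\otimes U_2$.

Let $\Ccal$ be the category of filtered spaces of degree $0$ all of whose subspaces have degree at most $0$. Its morphisms are the linear maps respecting all of the filtrations. The coimage of a morphism has degree at least $0$ and its image has degree at most $0$, so every morphism is strict for each filtration. Thus $\Ccal$ is abelian. By the theorem just quoted, it is a neutral Tannakian category over $L$, and both $U\mapsto U$ and $U\mapsto\gr_{\nu_v}U$ are fibre functors. Any two fibre functors become isomorphic, as tensor functors, over some field extension $L'/L$ (\cite{DM}, Theorem 3.2). Let $\iota$ be such an isomorphism.

Let $R_0$ be the union of the finite-dimensional subspaces of $R$ of degree $0$. By Lemma~\ref{Subspace} these subspaces lie in $\Ccal$. If $U_1$ and $U_2$ are two of them, then the images in $R$ of $U_1\oplus U_2$ and $U_1\otimes U_2$ have degree at least $0$, and hence degree $0$. So $R_0$ is an $L$-algebra, and its inclusion and multiplication maps are morphisms in $\Ccal$. Therefore $\iota$ gives an isomorphism of $L'$-algebras
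\[
\iota:R_0\otimes_LL'\longrightarrow(\gr_{\nu_v}R_0)\otimes_LL'.
\]
The left side is a domain, because $L$ is algebraically closed in $\Omega$. The right side is graded by $\RR$. For nonzero $x\in R_0$, let $\hat x$ be the nonzero component of $\iota(x)$ of highest degree, and let $\nu'(x)$ be minus that degree. Then $\nu'$ is a valuation on $R_0$, trivial on $L$. We extend it in any way to a real-valued valuation on $\Omega$.

Now let $\Theta$ be as in the statement. We claim that $\Theta\in R_0^{\otimes(j+1)}$. Single out one tensor factor, and choose minimal subspaces $U\subseteq R$ and $U'\subseteq R^{\otimes j}$ with $\Theta\in U\otimes U'$. Then $\Theta$ defines a bijection $U^\vee\to U'$ respecting all of the filtrations, so $-\deg U\leq\deg U'$. By Lemma~\ref{Subspace} and the tensor product theorem, $\deg U\leq0$ and $\deg U'\leq0$. Hence $\deg U=0$, and the claim follows.

It follows that $\Theta$ is a morphism in $\Ccal$ from the unit object to a tensor power of a subspace of $R_0$. So $\iota$ carries $\Theta$ to its class $[\Theta]$ in the degree zero part of $(\gr_{\nu_v}R_0)^{\otimes(j+1)}$. Write $\Theta=\sum x_0\otimes\dots\otimes x_j$ with $x_i\in R_0$ and $\sum_i\nu'(x_i)\geq0$ in each term. Applying $\iota$ and taking the part of degree zero, we get
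\[
[\Theta]=\sum\hat x_0\otimes\dots\otimes\hat x_j,
\]
summed over the terms with $\sum_i\nu'(x_i)=0$. Let $x$ be the sum of the products $x_0\cdots x_j$ over those of these terms with $\nu'(x_1),\dots,\nu'(x_j)\in-J$. Then $\Theta(\nu_v,J)$ is the degree zero component of $\iota(x)$. By hypothesis $\nu'(x-q)>0$, so this component is $q$.
\end{proof}

\begin{prop}\label{Mirror}
Let $(A,B)$ be a split pair over $\Omega$ such that $R$ contains the $c_i$, the coefficients of $A$ and $B$, and $\Res(A,B)^{-1}$. Then $\tau(\nu_v,t)$ has a mirror for all $v\in T$ and $t\in\RR$.
\end{prop}

\begin{proof}
Write the forms of Proposition~\ref{Forms} as $\Theta_j=\sum a_{i_1\dots i_j}y_{i_1}\cdots y_{i_j}$ with symmetric coefficients, and put
\[
\widetilde\Theta_j=\sum a_{i_1\dots i_j}\otimes c_{i_1}\otimes\dots\otimes c_{i_j}\in R^{\otimes(j+1)}.
\]
Let $\nu$ be any valuation trivial on $L$, and let $e_2,\dots,e_n$ be the linear forms attached to it in $\S$\ref{Clusters}. They have rational coefficients. So $\Theta_j=\sum\gamma_{i_1\dots i_j}e_{i_1}\cdots e_{i_j}$ with symmetric coefficients in $R$, and
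\[
\widetilde\Theta_j=\sum\gamma_{i_1\dots i_j}\otimes e_{i_1}(c)\otimes\dots\otimes e_{i_j}(c).
\]
By Proposition~\ref{Forms}~(a), $\Theta_j$ has integral coefficients as a polynomial in the $\eta_i$. This says that each product $\gamma_{i_1\dots i_j}e_{i_1}(c)\cdots e_{i_j}(c)$ is integral, so $\widetilde\Theta_j$ is $\nu$-integral. By $(\ref{Deep})$ and parts (b) and (c) of Proposition~\ref{Forms},
\[
\widetilde\Theta_j(\nu,[t,\infty))=p_j(\tau(\nu,t)),\qquad
\widetilde\Theta_j(\nu,(-\infty,t))=p_j^*(\tau(\nu,t)).
\]
Take $\nu'$ as in Lemma~\ref{Opposite}, and take $t'$ slightly larger than $-t$. Then $\widetilde\Theta_j(\nu',(-t,\infty))=p_j(\tau(\nu',t'))$ for $j=1,2,3$. Lemma~\ref{Opposite}, with $J=(-\infty,t)$, shows that $\tau(\nu',t')$ is a mirror of $\tau(\nu_v,t)$.
\end{proof}

The critical points may satisfy linear relations over $L$ of which we know nothing. The next lemma allows us to use Lemma~\ref{Subspace} knowing only that they are distinct. It is an entropy form of the discrete Brascamp-Lieb inequality of \cite{BCCT} and \cite{CDKSY}, and we include the short proof, which follows their induction. We write $H$ for Shannon entropy in base $2$.

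\begin{lem}\label{Entropy}
Let $F_1,\dots,F_m$ be subspaces of a finite-dimensional vector space $E$. Let $\mu_0,\dots,\mu_m\geq0$ be real numbers such that
\begin{equation}\label{BL}
\sum_{j=1}^m\mu_j\dim(U\cap F_j)\leq\mu_0\dim U
\end{equation}
for all subspaces $U\subseteq E$. Then every random variable $X$ taking finitely many values in $E$ satisfies
\[
\sum_{j=1}^m\mu_jH(X\mid X+F_j)\leq\mu_0H(X).
\]
\end{lem}

\begin{proof}
We may assume that all $F_j$ are nonzero. Taking $U=F_j$ gives $\mu_j\leq\mu_0$, so we may also assume that $\mu_0=1$. We use induction on $\dim E$. Only finitely many distinct inequalities occur in $(\ref{BL})$. They define a compact polytope of vectors $(\mu_1,\dots,\mu_m)$, and it suffices to treat a vertex.

If $(\ref{BL})$ is strict for all $U\neq0,E$, then at most one $\mu_j$ with $j\geq1$ is nonzero at the vertex, and the assertion is clear. Suppose instead that equality holds for some $U\neq0,E$. Then $(\ref{BL})$ holds for the subspaces $U\cap F_j$ of $U$ and, by subtraction, for the images of the $F_j$ in $E/U$. Moreover,
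\[
H(X\mid X+F_j)\leq H(X+U\mid X+U+F_j)+H(X\mid X+(U\cap F_j)).
\]
Apply the induction hypothesis in $E/U$, and also in $U$ after conditioning on $X+U$. The weighted sum is then at most $H(X+U)+H(X\mid X+U)=H(X)$.
\end{proof}

We call a monic polynomial {\em centered} if the sum of its roots is zero.

\begin{thm}\label{Pairs}
Let $d\geq2$ and $\rho\in L^\times$. There are only finitely many pairs of centered monic polynomials $A,B\in\Ocal_T[x]$, of degrees $d$ and $d-1$, such that $\Res(A,B)=\rho$ and $BA'-AB'$ has $2d-2$ distinct roots in $L$.
\end{thm}

\begin{proof}
For $d=2$ the only candidate is $(x^2+\rho,x)$. Let $d\geq3$, and suppose that there is an infinite sequence of distinct pairs $(A_\ell,B_\ell)$. The roots $c_{1,\ell},\dots,c_{n,\ell}$ of the Wronskian are $T$-integers with sum zero. Let $h_\ell$ be the height of $(1:c_{1,\ell}:\dots:c_{n,\ell})$. By Lemma~\ref{Wronski} and Northcott's theorem, $h_\ell\to\infty$, and the coefficients of $A_\ell$ and $B_\ell$ have height $O(h_\ell)$. We obtain a split pair $(A,B)$ over $\Omega$ which satisfies the hypotheses of Proposition~\ref{Mirror}.

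Let $E$ be the $L$-span of $c_1,\dots,c_n$. Since $\sum_ic_i=0$, the numbers $\min_{i\neq j}\nu_v(c_i-c_j)$ and $\min_i\nu_v(c_i)$ are equal; call their value $t_v$. By the choice of $h_\ell$,
\begin{equation}\label{Normalized}
\sum_{v\in T}\max(0,-t_v)=1.
\end{equation}
Put $\mu_0=-\sum_vt_v$. Since $\nu_v(\rho)=0$, Lemma~\ref{Weights}~(b) gives
\begin{equation}\label{Lower}
\int_{t_v}^\infty p_1(\tau(\nu_v,t))\,dt=-Nt_v\qquad(v\in T).
\end{equation}

Let $F_v^t=\{x\in E:\nu_v(x)\geq t\}$. For a subspace $U\subseteq E$, Lemma~\ref{Subspace} says that
\[
\sum_{v\in T}\int_{t_v}^\infty\dim(U\cap F_v^t)\,dt\leq\mu_0\dim U.
\]
Only finitely many subspaces $F_v^t$ occur, so Lemma~\ref{Entropy} applies. Take $X$ to be uniformly distributed on the distinct points $c_1,\dots,c_n$. Then $H(X)=\log_2n$, and $H(X\mid X+F_v^t)=\frac1n\sum_Ck_C\log_2k_C$, where $C$ runs over the $t$-clusters for $\nu_v$. Multiplying by $\theta n$, we obtain
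\begin{equation}\label{Upper}
\sum_{v\in T}\int_{t_v}^\infty\theta\sum_Ck_C\log_2k_C\,dt\leq N\mu_0.
\end{equation}

For $t>t_v$ the type $\tau(\nu_v,t)$ has at least two blocks, and it has a mirror by Proposition~\ref{Mirror}. By Lemma~\ref{Types}, the integrand of $(\ref{Lower})$ is strictly smaller than that of $(\ref{Upper})$, unless all clusters have size $1$, in which case both vanish. But the integrals in $(\ref{Lower})$ have sum $N\mu_0$. So both integrands vanish almost everywhere, and $(\ref{Lower})$ gives $t_v=0$ for all $v$. This contradicts $(\ref{Normalized})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The critical fields in question have degree at most $n!$ over $K$ and are unramified outside $S$. By Hermite's theorem they lie in a single number field $L$. Having fixed $L$, we enlarge $S$ so that $\Ocal_S$ is a principal ideal domain in which $\lambda$ and $d-1$ are units. Let $T$ be the set of places of $L$ above $S$.

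Let $\phi$ be one of our maps. After a translation we have $b_{d-2}=0$, and hence $a_{d-1}=0$. Thus $\phi=A/(\lambda B)$ with $A$ and $B$ monic and centered. The other centered models of $\phi$ are its conjugates by $x\mapsto\alpha x$. They correspond to the pairs
\[
A_\alpha=\alpha^dA(x/\alpha),\qquad B_\alpha=\alpha^{d-1}B(x/\alpha),
\]
which satisfy $\Res(A_\alpha,B_\alpha)=\alpha^N\Res(A,B)$.

Let $v\notin S$. The group $\PGL_2(\Ocal_v)$ acts transitively on $\PP^1(K)$. So some affine conjugate of $\phi$ is a quotient of $v$-integral polynomials with reduction of degree $d$. Its denominator has degree $d-1$, so the leading coefficient of its numerator is a unit, which we may take to be $1$. Since $\lambda(d-1)$ is a unit, a $v$-integral translation centers this model. Hence there is $\alpha_v\in K^\times$ such that $A_{\alpha_v}$ and $B_{\alpha_v}$ are $v$-integral and have unit resultant.

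The formula for the resultant shows that $\alpha_v$ is a $v$-unit for all but finitely many $v$. Choose $\alpha\in K^\times$ with $|\alpha|_v=|\alpha_v|_v$ for all $v\notin S$. Then $A_\alpha,B_\alpha\in\Ocal_S[x]$, and their resultant is an $S$-unit. Multiplying $\alpha$ by an $S$-unit, we may assume that this resultant lies in a fixed set of representatives for the finite group $\Ocal_S^\times/(\Ocal_S^\times)^N$. By Theorem~\ref{Pairs}, only finitely many pairs $(A_\alpha,B_\alpha)$ arise.
\end{proof}

\begin{rem}
The hypothesis on the critical field cannot be omitted for any $d\geq3$. For $a\in\ZZ$, let $B=x^{d-1}+a$ and $A=xB+1$. Then $\Res(A,B)=1$, so $A/(\lambda B)$ has good reduction wherever $\lambda$ is a unit, and each isomorphism class contains only finitely many of these maps. A multiple root of $W=B^2-B'$ satisfies $4(B')^3=(B'')^2$, an equation which does not involve $a$. So all but finitely many of these maps lie in $\Fcal_{d,\lambda}(K)$.

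Good reduction cannot be omitted either. The elliptic curves over $K=\QQ(\sqrt{-1})$ with $K$-rational $4$-torsion have infinitely many $j$-invariants, and their Latt\`es maps in $\Fcal_{4,4}(K)$ have critical field $K$.
\end{rem}

\section{Maps of Large Degree}\label{LargeSect}

Without a marked fixed point, there need be no affine coordinate in which the critical points are integral and the resultant is a unit. We therefore replace Lemma~\ref{Entropy} by a projective estimate. Its proof uses the filtration method of Corvaja-Zannier \cite{CZ}. We keep the notation $L,T,\Omega,R$ of $\S$\ref{Finiteness}, and we assume that $\Ocal_T$ is a principal ideal domain.

For $z\in\PP^1(\Omega)$, put $\bar h(z)=\lim h(z_\ell)/h_\ell$. Write $z_\ell=(x_\ell:y_\ell)$ with coprime $T$-integers. By Dirichlet's unit theorem we may choose them of height $O(h_\ell)$. Then $x,y\in R$, and
\[
\bar h(z)=-\sum_{v\in T}a_v(z),\qquad\text{where }a_v(z)=\min(\nu_v(x),\nu_v(y)).
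\]
For distinct points $z=(x:y)$ and $z'=(x':y')$, put
\[
\sigma_v(z,z')=\nu_v(xy'-x'y)-a_v(z)-a_v(z')\geq0.
\]

\begin{lem}\label{Projective}
{\rm(a)} If $z\neq0,1,\infty$, then
\[
\bar h(z)\leq\lim_\ell\frac1{h_\ell}\sum_{v\notin T}-\log|x_\ell y_\ell(x_\ell-y_\ell)|_v.
\]

{\rm(b)} If $z_1,\dots,z_s\in\PP^1(\Omega)$ are distinct and $s\geq2$, then
\[
\sum_{v\in T}\max_{i\neq j}\sigma_v(z_i,z_j)\leq3\sum_{i=1}^s\bar h(z_i).
\]
\end{lem}

\begin{proof}
(a) This is a form of the theorem of Roth and Ridout. It is trivial if $z\in L$. Otherwise $U=Lx+Ly$ has dimension $2$, and $\deg_vU\geq\nu_v(xy(x-y))-a_v(z)$. Now apply Lemma~\ref{Subspace} and the product formula.

(b) Let $E\subseteq\Omega$ be a finite-dimensional subspace, let $z\in\Omega$, and put $E_j=E+zE+\dots+z^{j-1}E$, with $E_0=0$. Multiplication by $z$ maps $E_j/E_{j-1}$ onto $E_{j+1}/E_j$. So $\dim E_j$ is concave in $j$, and
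\begin{equation}\label{Concave}
\dim E_j\geq(j/m)\dim E_m\qquad(0\leq j\leq m).
\end{equation}

Write $z_i=(x_i:y_i)$, and fix $m\geq2$. Let $U\subseteq R$ be the span of the monomials which have degree $m-1$ in each pair $(x_i,y_i)$. On $U$ we have $\nu_v\geq b_v$, where $b_v=(m-1)\sum_ia_v(z_i)$. Given $v$, choose $p\neq q$ maximizing $\sigma_v=\sigma_v(z_p,z_q)$. For $1\leq j<m$, define $U^{(j)}$ like $U$, but with the degrees in the $p$-th and $q$-th pairs lowered by $j$. Two applications of $(\ref{Concave})$ give $\dim U^{(j)}\geq(1-j/m)^2\dim U$. On the subspace $(x_py_q-x_qy_p)^jU^{(j)}$ of $U$ we have $\nu_v\geq b_v+j\sigma_v$. Hence
\[
\frac{\deg_vU}{\dim U}\geq b_v+\sigma_v\sum_{j=1}^{m-1}(1-j/m)^2.
\]
Sum over $v\in T$, apply Lemma~\ref{Subspace}, divide by $m$, and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Large}]
By Hermite's theorem the critical fields lie in one finite Galois extension $L/K$. Choose $T$ containing the places above $S$, such that $\Ocal_T$ is a principal ideal domain. We first show that the cross-ratios of the critical points have bounded height. If not, choose a sequence of maps $\phi_\ell$ for which the largest height $h_\ell$ of such a cross-ratio tends to infinity, and label their critical points by $1,\dots,n$.

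\smallskip
{\em The places outside $T$.} Write a critically separable map as $(P:Q)$, with binary forms $P,Q$ of degree $d$, and let $W=(P_XQ_Y-P_YQ_X)/d$. The coefficients of $W$ are integer polynomials in those of $P$ and $Q$. The number
\[
I=\Res(P,Q)^{2(n-1)}/\disc(W)^d
\]
is unchanged by invertible linear substitutions in $(X,Y)$ or in $(P,Q)$. Let $I_\ell$ be its value for $\phi_\ell$.

For $v\notin T$, choose a $v$-integral model of $\phi_\ell$ with unit resultant, and choose primitive $v$-integral coordinates for its critical points. Let $[ij]$ be the determinant formed from the $i$-th and $j$-th of these points. By Gauss's lemma, $\prod_{i<j}[ij]^2$ divides $\disc(W)$. So the product formula gives
\begin{equation}\label{NBound}
\Ncal_\ell:=\sum_{v\notin T}\sum_{i<j}-\log|[ij]|_v\leq-\frac1{2d}\sum_{v\in T}\log|I_\ell|_v.
\end{equation}
By Lemma~\ref{Wronski}, $\phi_\ell$ is equivalent over $L$ to a map of height $O(h_\ell)$. So $(I_\ell)$ defines an element $I\in\Omega^\times$, and $\Ncal=\lim\Ncal_\ell/h_\ell$ is finite.

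Let $z=(x:y)$ be a cross-ratio of the critical points with labels $i,j,k,l$. At each $v\notin T$, the primitive triple $(x_\ell,y_\ell,x_\ell-y_\ell)$ is proportional, up to order and signs, to $([ij][kl],[ik][jl],[il][jk])$. By Lemma~\ref{Projective}~(a), $\bar h(z)$ is at most the contribution of these six pairs to $\Ncal$. Some cross-ratio has $\bar h=1$, so $\Ncal>0$. Moreover, the average of $\bar h$ over all quadruples is at most $6\Ncal/\binom n2$. We can therefore choose three labels such that, when the corresponding points are moved to $0,1,\infty$, the critical points $z_1,\dots,z_n\in\PP^1(\Omega)$ satisfy
\begin{equation}\label{HeightBound}
\sum_{i=1}^n\bar h(z_i)\leq12\,\Ncal/n.
\end{equation}

\smallskip
{\em The places in $T$.} Choose $q\in\ZZ$ with $\nu_v(z_i-q)\leq0$ for all $v\in T$ and all $z_i\neq\infty$; each pair $(v,i)$ excludes at most one integer. Put $c_i=1/(z_i-q)$. Then $\nu_v(c_i-c_j)=\sigma_v(z_i,z_j)$, and the least of these numbers is $0$. In this coordinate $\infty$ is not a critical point. So after post-composition, and by Lemma~\ref{Wronski}, our sequence of maps is given by a split pair $(A,B)$ over $\Omega$ with critical points $c_i$.

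A direct calculation gives
\[
(n-1)w_{\max}(k)-d\tbinom k2=3\lfloor k/2\rfloor\lfloor(n-k)/2\rfloor\leq\tfrac32n\lfloor k/2\rfloor.
\]
Let $m_v(t)=\sum_C\lfloor k_C/2\rfloor$, summed over the $t$-clusters for $\nu_v$. By Lemma~\ref{Weights},
\[
\nu_v(I)=2\int_0^\infty\sum_C\Big((n-1)w_C-d\tbinom{k_C}2\Big)dt\leq3n\int_0^\infty m_v(t)\,dt.
\]
Put $\Sigma=\sum_{v\in T}\int_0^\infty m_v(t)\,dt$. With $(\ref{NBound})$ we obtain
\begin{equation}\label{SigmaLower}
2d\,\Ncal\leq3n\Sigma.
\end{equation}

Now select each label independently with probability $\sqrt{2/n}$. For given $v$ and $t$, there are $m=m_v(t)\leq n/2$ disjoint pairs $\{i,j\}$ with $\sigma_v(z_i,z_j)\geq t$. The probability that both members of at least one of these pairs are selected is
\[
1-(1-2/n)^m\geq(1-e^{-1})\,2m/n,
\]
by concavity in $m$. Apply Lemma~\ref{Projective}~(b) to the selected points, reading its left side as $0$ if fewer than two are selected. Taking expectations, we get
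\[
(1-e^{-1})\frac2n\,\Sigma\leq3\sqrt{2/n}\,\sum_{i=1}^n\bar h(z_i).
\]
Since $n/2<d$ and $3/(1-e^{-1})<5$, it follows that $\Sigma\leq5\sqrt d\,\sum_i\bar h(z_i)$. Combining this with $(\ref{HeightBound})$ and $(\ref{SigmaLower})$ gives $2d\,\Ncal\leq180\sqrt d\,\Ncal$. Hence $d\leq8100$, a contradiction.

\smallskip
{\em Descent to $K$.} By Northcott's theorem, there are finitely many possibilities for the cross-ratios of the labelled critical points. There are also finitely many possibilities for the action of $\Gal(L/K)$ on the labels. If two maps share these data, then the unique automorphism of $\PP^1$ matching their labelled critical points commutes with $\Gal(L/K)$, and so it is defined over $K$. Thus, up to equivalence, only finitely many critical loci occur. By Lemma~\ref{Wronski}, the maps with a given critical locus lie in finitely many classes under post-composition over $L$. Finally, if $\psi=\sigma\circ\phi$ with $\phi$ and $\psi$ defined over $K$, then $\sigma$ is unique and hence is defined over $K$.
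\end{proof}

\begin{ex}\label{Quartic}
Theorem~\ref{Large} does not extend to $d=4$. For $t=2,4,8,\dots$, let
\[
\phi_t(x)=\left(\frac{x^2-(t+1)^2}{x^2-(t-1)^2}\right)^2.
\]
This is a composite of two squaring maps and an automorphism of determinant $4t$, so it has good reduction at every odd prime. Its critical points are the six distinct rational points $0$, $\infty$, $\pm(t+1)$, $\pm(t-1)$. One of their cross-ratios is $(t+1)/(t-1)$, so the maps $\phi_t$ lie in infinitely many equivalence classes. Thus the fixed-point structure in Theorem~\ref{Main} is needed in degree $4$, even for finiteness up to equivalence.
\end{ex}

\end{document}
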